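\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\symGr}[1]{\mathfrak{S}({#1})}
\newcommand{\PMatch}[2]{\mathrm{P}_{\mathrm{match}}^{#1}({#2})}
\newcommand{\PCycl}[2]{\mathrm{P}_{\mathrm{cycl}}^{#1}({#2})}
\newcommand{\setDef}[2]{\{{#1}\,:\,{#2}\}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title[An Elementary Proof that Symmetry Matters]{An Elementary Proof that
Symmetry Matters for Sizes of Extended Formulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaibel, Pashkovich, and Theis~\cite{KPT12} showed that the polytopes of the
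matchings, and of the cycles, with $\lfloor\log n\rfloor$ edges in~$K_n$ have
extended formulations of polynomial size, but no symmetric ones of polynomial
size. The heart of their result is a lower bound of order
$\binom{n}{\lfloor(\ell-1)/2\rfloor}$ for symmetric extensions of the polytope
of matchings with~$\ell$ edges. The known proofs of this bound lift all
matchings to the extension and appeal to the structure theory of subgroups of
small index in the symmetric group. We give a short proof, for all $n\ge3$ and
$1\le\ell\le n/2$, whose only prerequisite is linear programming duality. It
lifts a single matching and studies the dual multipliers of the odd set
inequalities as functions of the odd set. We also give short proofs of the
upper bounds and of a stronger lower bound for cycles.
\end{abstract}
\maketitle

\section{Introduction}

A polytope with many facets may be the image of a polyhedron with few facets.
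Such a polyhedron, an \emph{extension}, allows one to optimize over the polytope
by solving a small linear program. For problems on the complete graph
$K_n=([n],E_n)$, where $[n]=\{1,\dots,n\}$, the extensions that come to mind
first are usually \emph{symmetric}: they treat all nodes alike. It is natural to
ask how much this property can cost.

Write $\chi(F)\in\{0,1\}^{E_n}$ for the characteristic vector of
$F\subseteq E_n$, put $x(F)=\sum_{e\in F}x_e$, and let $E(U)$ be the set of
edges with both ends in $U\subseteq[n]$. We are concerned with the polytopes
\begin{align*}
  \PMatch{\ell}{n}&=\conv\setDef{\chi(M)}{M\text{ matching in }K_n,\ |M|=\ell}\,,\\
  \PCycl{\ell}{n}&=\conv\setDef{\chi(C)}{C\text{ cycle in }K_n,\ |C|=\ell}\,.
\end{align*}
Yannakakis~\cite{Yan91} proved that symmetric extensions of $\PMatch{n/2}{n}$
and $\PCycl{n}{n}$ have exponential size, and he expected that giving up
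symmetry would not gain much. For these two polytopes exponential size is indeed
unavoidable~\cite{Rot17}. Kaibel, Pashkovich, and Theis~\cite{KPT12}, however,
showed that for $\ell=\lfloor\log n\rfloor$ both $\PMatch{\ell}{n}$ and
$\PCycl{\ell}{n}$ have extensions of polynomial size, whereas all their
symmetric extensions have size $n^{\Omega(\log n)}$. The difficult part is the
lower bound of order $\binom{n}{\lfloor(\ell-1)/2\rfloor}$ for
$\PMatch{\ell}{n}$.

The simplest earlier proof of that bound known to us is due to Braun and
Pokutta~\cite{BP12}, whose framework remains in use~\cite{Pok26}. Like
\cite{Yan91,KPT12}, they lift all matchings to the extension by an equivariant
section and regard the slack of each facet as a function of the matching. Three
things are then needed. The first is the theorem that a subgroup of small index
in the symmetric group contains a large alternating group. It is derived
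in~\cite{KPT12} from Bochert's theorem on primitive groups, and it is quoted
in~\cite{BP12} from~\cite[Thm.~5.2A]{DM96}. The second is a description of the
orbits of these alternating groups on matchings. The third is a count of the
matchings in such orbits, from which a signed combination of matchings is
obtained by interpolation.

\medskip
The proof in this paper keeps one matching~$M$ fixed and lets the inequality
vary. For $|U|=2k+1$, duality expresses the slack $k-|M\cap E(U)|$ as a
nonnegative combination of \emph{multipliers} $a_j(U)$, one for each facet of the
extension. We show that, in a small symmetric extension, each multiplier looks at
no more than~$k$ nodes, and that this is too few.

The case $k=1$ may serve as an illustration. Let~$M$ consist of the edges
$\{u_i,v_i\}$ with $i\in[3]$. The slack equals one for $U=\{u_1,u_2,u_3\}$, and
it vanishes for the six sets $\{u_i,v_i,u_j\}$ with $i\ne j$. But a nonnegative
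function that looks at a single node and is positive on the first set is also
positive on one of the other six. Hence the slack is not a sum of such functions.

Passing from matchings to node sets simplifies all three steps named above. A
function of node sets that is invariant under a $3$-cycle is invariant under the
transpositions of these three nodes as well. We can therefore work with
\emph{twins}, i.e., with nodes that may be swapped, and a direct argument
replaces the theorem on subgroups. Alternating groups and primitivity do not
occur. There are no orbits of matchings to describe, and the counting reduces to
the formula for drawing letters without replacement. Moreover, no section has to
be constructed, and even~$\ell$ needs no separate treatment. We obtain the lower
bound with constant factor one (Theorem~\ref{thm:lb}), and we complete the
picture by proving the other results of~\cite{KPT12}
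(Theorems~\ref{thm:ub}, \ref{thm:lbcycl}, and~\ref{thm:ubcycl}).

Several ideas are borrowed. The overall plan, in which small orbits force
dependence on few nodes and a polynomial is then evaluated at an impossible
point, is Yannakakis'. Equivariant factorizations of slacks are studied
in~\cite{GPT13}, and the slack of a fixed matching is treated as a function of the
odd set in~\cite{KLW15}, there for upper bounds. The proof of Lemma~\ref{lem:few}
mirrors the classical distinction between intransitive, imprimitive, and
primitive groups, and its last case uses Bochert's commutator
trick~\cite{Boc89}. For Boolean functions with polynomially many images,
statements of this kind appear in~\cite{CK91,CFGM12}. Our final averaging step is
symmetrization in the sense of Minsky and Papert~\cite{MP69}, evaluated at a
non-integral point as in Grigoriev's work on the knapsack problem~\cite{Gri01}.

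Section~\ref{sec:ext} contains the definitions and introduces the multipliers.
The lower bound for matchings is proved in Section~\ref{sec:lb}, and the upper
bound in Section~\ref{sec:ub}. Cycles are the subject of Section~\ref{sec:cycl},
and Section~\ref{sec:concl} closes with a few comments.

\section{Extensions, Symmetry, and Multipliers}
\label{sec:ext}

We use the notions of~\cite{KPT12}. The group $\symGr{n}$ of permutations
of~$[n]$ acts on node sets, on edges, and thus on $\RR^{E_n}$. It also acts on
functions~$a$ of node sets via $(\pi.a)(U)=a(\pi^{-1}.U)$.

\begin{definition}
An \emph{extension} of a polytope $P\subseteq\RR^{E_n}$ is a polyhedron
$Q\subseteq\RR^d$ with an affine map $p:\RR^d\to\RR^{E_n}$ such that $p(Q)=P$.
Its \emph{size} is the number of facets of~$Q$. It is \emph{symmetric} if, for
each $\pi\in\symGr{n}$, some affine isometry $\varkappa_\pi$ of~$\RR^d$ satisfies
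$\varkappa_\pi(Q)=Q$ and $p(\varkappa_\pi(y))=\pi.p(y)$ for all $y\in Q$.
\end{definition}

An \emph{extended formulation} is a linear system describing an extension. Its
size is its number of inequalities, and it is \emph{compact} if this number and
the encoding lengths of its coefficients are polynomial in~$n$. Coordinate
permutations are isometries, so our lower bounds apply in particular to
formulations that are symmetric under permutations of their variables.

Let~$Q$ be an extension of~$P$ with facets numbered $1,\dots,f$. For $y\in Q$,
let $\sigma_j(y)\ge0$ be the distance of~$y$ from the affine hull of the $j$-th
facet. Each~$\sigma_j$ extends to an affine function on $\aff(Q)$, and the
inequalities $\sigma_j\ge0$ describe~$Q$ within $\aff(Q)$. Linear programming
duality thus says:
\begin{equation}\label{eq:duality}
  \parbox{0.8\textwidth}{Every affine function whose minimum over~$Q$ is zero
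  equals, on~$Q$, a nonnegative linear combination of $\sigma_1,\dots,\sigma_f$.}
\end{equation}
For an affine function~$c$ that is not constant on~$P$, this applies to both
$c\circ p-\min_Pc$ and $\max_Pc-c\circ p$. So the span of the~$\sigma_j$ contains
the constants and all functions $c\circ p$, which gives the familiar bound
\begin{equation}\label{eq:dim}
  f>\dim P\qquad\text{whenever }\dim P\ge1\,.
\end{equation}

The next lemma is the only place in the proof for matchings where the symmetry
of~$Q$ is used.

\begin{lemma}\label{lem:mult}
Let $Q$ be a symmetric extension of $\PMatch{\ell}{n}$ of size~$f$, and let
$0\le k<\ell\le n/2$. Then there are nonnegative functions $a_1,\dots,a_f$ on the
$(2k+1)$-element subsets $U\subseteq[n]$ such that
\begin{equation}\label{eq:mult}
  k-p(y)(E(U))=\sum_{j=1}^f a_j(U)\,\sigma_j(y)
  \qquad\text{for all $U$ and all }y\in Q\,,
\end{equation}
and $\pi.a_j\in\{a_1,\dots,a_f\}$ for all $\pi\in\symGr{n}$ and $j\in[f]$.
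\end{lemma}

\begin{proof}
Denote the left-hand side of~\eqref{eq:mult} by $h_U(y)$. A matching has at
most~$k$ edges inside~$U$, and some matching with~$\ell$ edges has exactly~$k$.
Hence $h_U$ has minimum zero over~$Q$, and by~\eqref{eq:duality} the closed convex
set
\begin{equation*}
  \Lambda(U)=\Big\{\lambda\in\RR_+^f\,:\,
     h_U=\textstyle\sum_j\lambda_j\sigma_j\text{ on }Q\Big\}
\end{equation*}
is not empty. Let $(a_1(U),\dots,a_f(U))$ be its unique point of least Euclidean
norm.

The isometry $\varkappa_\pi$ permutes the facets of~$Q$, so there is a permutation
$\varrho$ of~$[f]$ with $\sigma_{\varrho(j)}\circ\varkappa_\pi=\sigma_j$ for
all~$j$. Also $h_{\pi.U}\circ\varkappa_\pi=h_U$ holds on~$Q$. Therefore
$\lambda\mapsto(\lambda_{\varrho(j)})_{j\in[f]}$ maps $\Lambda(\pi.U)$ onto
$\Lambda(U)$. As it preserves norms, we get $a_{\varrho(j)}(\pi.U)=a_j(U)$ for
all~$U$, i.e., $\pi.a_j=a_{\varrho(j)}$.
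\end{proof}

\section{The Lower Bound for Symmetric Extensions of $\PMatch{\ell}{n}$}
\label{sec:lb}

Our main goal is the following statement.

\begin{theorem}\label{thm:lb}
For all $n\ge3$ and $1\le\ell\le n/2$, every symmetric extension of
$\PMatch{\ell}{n}$ has more than
\begin{equation*}
  \binom{n}{\lfloor(\ell-1)/2\rfloor}
\end{equation*}
facets.
\end{theorem}

This contains both theorems of~\cite[Sect.~3]{KPT12}. One of them is the same
bound up to a constant factor. The other bounds, for odd~$\ell$, the number~$d$ of
variables of a coordinate-symmetric extension that is the intersection
of~$\RR_+^d$ with an affine subspace, and such an extension has at most~$d$
facets. Since $\binom nk$ increases with $k\le n/2$ and is at least $(n/k)^k$, the
bound is $n^{\Omega(\log n)}$ as soon as $\ell=\Omega(\log n)$.

\begin{corollary}\label{cor:lb}
If $\Omega(\log n)\le\ell\le n/2$, then no symmetric extended formulation of
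$\PMatch{\ell}{n}$ is compact.
\end{corollary}

We prepare the proof of Theorem~\ref{thm:lb} by showing that a function with few
images looks at few nodes.

\begin{lemma}\label{lem:few}
Let $k\ge1$ and $n\ge\max\{7,4k+2\}$, and let~$a$ be a function on the subsets
of~$[n]$ of some fixed cardinality. If there are at most $\binom nk$ different
functions $\pi.a$ with $\pi\in\symGr{n}$, then there is a set $W\subseteq[n]$ with
$|W|\le k$ such that $a(U)$ depends only on $U\cap W$.
\end{lemma}

\begin{proof}
Let $\Gamma=\setDef{\pi\in\symGr{n}}{\pi.a=a}$. The number of images of~$a$ is
$D=n!/|\Gamma|$, so $D\le\binom nk$. Call two nodes $u,v$ \emph{twins} if $u=v$
or the transposition $(u\,v)$ lies in~$\Gamma$. Because of
$g(u\,v)g^{-1}=(g(u)\,g(v))$, this is an equivalence relation whose classes are
permuted by~$\Gamma$. All permutations of a single class belong to~$\Gamma$. It
is thus enough to find a class with at least $n-k$ nodes, since its complement
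can serve as~$W$.

A $\Gamma$-invariant set $S\subseteq[n]$ satisfies $|\Gamma|\le|S|!\,(n-|S|)!$,
i.e., $\binom{n}{|S|}\le D$. Hence $|S|\le k$ or $|S|\ge n-k$. If all orbits
of~$\Gamma$ on~$[n]$ had at most~$k$ nodes, some union~$S$ of orbits would satisfy
$k<|S|\le2k<n-k$. So there is an orbit~$B$ whose complement~$W$ has $w\le k$
nodes. This orbit consists of~$r$ twin classes of a common size~$s$. We have to
show $r=1$, and we do so by deriving $D>\binom nk$ from $r\ge2$.

\smallskip
\emph{Case $s\ge2$.} The group~$\Gamma$ preserves~$W$ and the partition of~$B$
into classes. Thus $|\Gamma|\le w!\,r!\,(s!)^r$, and
\begin{equation*}
  D\ \ge\ \binom nw\frac{(rs)!}{r!\,(s!)^r}
   \ =\ \binom nw\cdot\frac12\binom{2s}{s}\cdot\prod_{i=3}^r\binom{is-1}{s-1}\,.
\end{equation*}
Here $\binom nw\ge2^w$, and each factor of the last product is at least
$\binom{3s-1}{s-1}=\prod_{j=1}^{s-1}\frac{2s+j}{j}\ge4\cdot2^{s-2}=2^s$. It follows
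that
\begin{equation*}
  D\ \ge\ \frac12\binom{2s}{s}2^{n-2s}\ \ge\ \frac12\binom{n}{k+1}\ >\ \binom nk\,.
\end{equation*}
For the second inequality, choose a $(k+1)$-element subset of~$[n]$ by first
choosing its part outside~$[2s]$. The third one holds because $n-k>2(k+1)$.

\smallskip
\emph{Case $s=1$.} Call a node set \emph{free} if the identity is the only
element of~$\Gamma$ that fixes all nodes outside of it. Let~$R$ be a maximal free
subset of~$B$. We claim that $B\setminus R$ is free, too. Otherwise some
$g\in\Gamma$ moves only nodes of $B\setminus R$ and sends a node~$v$ to
$u\ne v$. By the maximality of~$R$, some $h\in\Gamma\setminus\{\mathrm{id}\}$
moves only nodes of $R\cup\{v\}$. As~$R$ is free, $h$ moves~$v$, so $h(v)\in R$.
On $R\cup\{v\}$ the permutation~$g$ agrees with $\tau=(u\,v)$. Hence
$ghg^{-1}=\tau h\tau$, and $\Gamma$ contains the $3$-cycle
\begin{equation*}
  c\ =\ ghg^{-1}h^{-1}\ =\ \tau\cdot h\tau h^{-1}\ =\ (u\ v)\,(u\ h(v))\,.
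\end{equation*}
The powers of~$c$ act transitively on the subsets of $\{u,v,h(v)\}$ of any given
size, so $\tau.U\in\{U,\,c.U,\,c^2.U\}$ for every~$U$. Therefore $\tau\in\Gamma$,
which contradicts $s=1$ and proves the claim.

Let~$X$ be the smaller of the sets $R$ and $B\setminus R$, so that
$|X|\le\lfloor n/2\rfloor$. Since $B\setminus X$ is free, an element of~$\Gamma$
is determined by its values on~$W$ and on~$X$. With $m=\lceil n/2\rceil$ this
gives $|\Gamma|\le k!\cdot n!/m!$, i.e., $D\ge m!/k!$. It remains to see that
$m!>n(n-1)\cdots(n-k+1)$. For $k=1$, we have $m!>2m\ge n$ because $m\ge4$. For
$k\ge2$, note that $m\ge2k+1$. So $m!$ contains the $k$ disjoint pairs of factors
$i$ and $m+2-i$ with $2\le i\le k+1$. Each pair has product at least $2m\ge n$,
whence $m!\ge n^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Put $k=\lfloor(\ell-1)/2\rfloor$, so that $2k+1\le\ell$ and $4k+2\le n$. For $k=0$
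the assertion follows from~\eqref{eq:dim}. So it does for $n=6$ and $\ell=3$,
because the nine perfect matchings with exactly one edge between $\{1,2,3\}$ and
$\{4,5,6\}$ are affinely independent. In all other cases we have $k\ge1$ and
$n\ge7$.

Suppose that~$Q$ is a symmetric extension of size $f\le\binom nk$. Each function
$a_j$ from Lemma~\ref{lem:mult} has at most~$f$ images. By Lemma~\ref{lem:few},
$a_j(U)$ depends only on $U\cap W_j$ for some set~$W_j$ of at most~$k$ nodes.

Fix a matching~$M$ with~$\ell$ edges, a point $y\in Q$ with $p(y)=\chi(M)$, and
$2k+1$ edges $\{u_i,v_i\}$ of~$M$. For $t\in\{0,\dots,k\}$, let $Z_t$ be the set
of words $z\in\{0,1,2\}^{2k+1}$ with $t$ zeros, $2k+1-2t$ ones, and $t$ twos. For
$z\in Z_t$, the set
\begin{equation*}
  U(z)=\setDef{u_i}{z_i\ge1}\cup\setDef{v_i}{z_i=2}
\end{equation*}
has $2k+1$ nodes and contains exactly~$t$ edges of~$M$. Thus~\eqref{eq:mult}
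becomes
\begin{equation}\label{eq:words}
  k-t=\sum_{j=1}^f\sigma_j(y)\,a_j(U(z))\qquad\text{for all }z\in Z_t\,.
\end{equation}
As $W_j$ meets at most~$k$ edges of~$M$, the $j$-th summand is determined by the
letters of~$z$ in~$k$ fixed positions. So, as a function on
$Z_0\cup\dots\cup Z_k$, the right-hand side of~\eqref{eq:words} is a nonnegative
combination of indicator functions of events of the form ``these~$k$ positions
carry these letters.''

If such an event prescribes $\alpha$ zeros, $\beta$ ones, and $\gamma$ twos,
where $\alpha+\beta+\gamma=k$, then its probability for a uniformly random
$z\in Z_t$ is
\begin{equation*}
  \frac{(t)_\alpha\,(2k+1-2t)_\beta\,(t)_\gamma}{(2k+1)_k}\,,
  \qquad\text{where }(x)_i=x(x-1)\cdots(x-i+1)\,.
\end{equation*}
This is a polynomial of degree~$k$ in~$t$. It is nonnegative at $t=k+\frac12$,
where the outer factors of the numerator are positive and the middle one is
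$(0)_\beta\in\{0,1\}$.

Averaging~\eqref{eq:words} over~$Z_t$ therefore yields a polynomial~$F$ of degree
at most~$k$ with $F(k+\frac12)\ge0$ and $F(t)=k-t$ for $t=0,\dots,k$. These $k+1$
values force $F(t)=k-t$ identically. But then $F(k+\frac12)=-\frac12$, a
contradiction.
\end{proof}

\section{A Small Non-symmetric Extension of $\PMatch{\ell}{n}$}
\label{sec:ub}

Without symmetry, much smaller extensions exist.

\begin{theorem}\label{thm:ub}
For $1\le\ell\le n/2$, the polytope $\PMatch{\ell}{n}$ has an extended formulation
of size $2^{O(\ell)}n^2\log n$ with coefficients in $\{0,\pm1\}$.
\end{theorem}

\begin{corollary}\label{cor:sep}
For $\ell=\Theta(\log n)$, the polytope $\PMatch{\ell}{n}$ has a compact extended
formulation, but no symmetric compact one.
\end{corollary}

As in~\cite{KPT12}, we use the color-coding method of Alon, Yuster, and
Zwick~\cite{AYZ95}. The construction in~\cite{KPT12} also draws on Edmonds'
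matching theorem and on Balas' extension of unions of polytopes. Both can be
avoided by using one flow network, which is the usual way to turn a dynamic
program into a linear program~\cite{MRC90}. We include the proofs of the two
standard facts that we need.

\begin{lemma}\label{lem:hash}
For $2\le r\le n$ and $q=\lceil re^r\ln n\rceil$, there are colorings
$\phi_1,\dots,\phi_q:[n]\to[r]$ such that each set of~$r$ nodes receives all~$r$
colors under some~$\phi_i$.
\end{lemma}

\begin{proof}
A random coloring succeeds on a given set with probability $r!/r^r\ge e^{-r}$. So
$q$ independent colorings all fail on it with probability at most
$\exp(-qe^{-r})\le n^{-r}$, and there are fewer than $n^r$ sets.
\end{proof}

By a \emph{network} we mean a finite acyclic digraph, possibly with parallel
arcs, whose arcs are labeled by edges of~$K_n$. Some of its vertices without
entering arcs are designated as sources, and some others without leaving arcs as
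sinks. No path from a source to a sink may repeat a label.

\begin{lemma}\label{lem:flow}
The convex hull of the characteristic vectors of the label sets of the
source-sink paths in a network has an extended formulation with one inequality per
arc and with coefficients in $\{0,\pm1\}$.
\end{lemma}

\begin{proof}
Take the nonnegative flows that send one unit in total out of the sources and are
conserved at all vertices other than sources and sinks. Let $x_e$ be the total
flow on the arcs labeled~$e$. Repeatedly subtracting a path shows that, in an
acyclic digraph, these flows are exactly the convex combinations of source-sink
paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Take the colorings from Lemma~\ref{lem:hash} with $r=2\ell$. The network has the
vertices $(i,A)$ with $i\in[q]$ and $A\subseteq[2\ell]$, the sources
$(i,\varnothing)$, and the sinks $(i,[2\ell])$. Whenever $\phi_i$ gives the ends
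of an edge~$e$ two different colors outside~$A$, there is an arc labeled~$e$ from
$(i,A)$ to $(i,A\cup\phi_i(e))$. The labels of a source-sink path form a matching
with~$\ell$ edges, and by the choice of the colorings every such matching arises.
There are at most $q\,4^\ell n^2$ arcs, so Lemma~\ref{lem:flow} applies with the
stated size.
\end{proof}

\section{Bounds for Cycle Polytopes}
\label{sec:cycl}

As in~\cite{Yan91,KPT12}, the lower bound for cycles comes from a face that
projects onto a matching polytope. Our face uses two layers of nodes instead of
three, which improves the bound.

\begin{theorem}\label{thm:lbcycl}
For $8\le\ell\le n$, every symmetric extension of $\PCycl{\ell}{n}$ has more than
\begin{equation*}
  \binom{\lfloor(n-3)/2\rfloor}{\lfloor(\ell-4)/8\rfloor}
\end{equation*}
facets.
\end{theorem}

The bound in~\cite[Sect.~5]{KPT12} is a constant times
$\binom{\lfloor n/3\rfloor}{\lfloor(\lfloor\ell/6\rfloor-1)/2\rfloor}$ for
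$42\le\ell\le n$. It follows from Theorem~\ref{thm:lbcycl}, since both entries of
our binomial coefficient are at least as large, and the lower one is at most half
the upper one.

\begin{proof}
Write $\ell=4\ell'+b$ with $0\le b\le3$, and put
$n'=\lfloor(n-b)/2\rfloor\ge2\ell'$. Let $S=[n']$ and $\bar v=n'+v$ for $v\in S$,
and call the edges $\{v,\bar v\}$ \emph{rungs}. We pass to a face of
$\PCycl{\ell}{n}$ in three steps.

First, keep only the cycles that enter and leave~$S$ through rungs alone. Such a
cycle has an even number of rungs. As rungs are pairwise disjoint, this number is
at most $\ell/2$, hence at most~$2\ell'$. Second, keep only the cycles with
exactly~$2\ell'$ rungs. Each of them meets~$S$ in~$\ell'$ disjoint paths. None of
these paths is a single node, since a node lies on only one rung. So the cycle has
at least~$\ell'$ edges in $E(S)$. Third, keep only the cycles with exactly~$\ell'$
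edges in $E(S)$. These edges then form a matching. Each step turns valid
inequalities into equations, so the remaining cycles are the vertices of a
face~$P'$.

Every matching $\{v_1,v_2\},\dots,\{v_{2\ell'-1},v_{2\ell'}\}$ in~$S$ occurs: visit
\begin{equation*}
  \bar v_1,v_1,v_2,\bar v_2,\ \ \bar v_3,v_3,v_4,\bar v_4,\ \ \dots,\ \ \bar v_{2\ell'}\,,
\end{equation*}
and return to~$\bar v_1$ through~$b$ nodes outside~$[2n']$. Thus the projection
$p'$ to the coordinates in $E(S)$ maps~$P'$ onto $\PMatch{\ell'}{n'}$.

Now let~$Q$, with projection~$p$, be a symmetric extension of $\PCycl{\ell}{n}$.
Its face $Q'=Q\cap p^{-1}(P')$ has no more facets than~$Q$, and it is an extension
of $\PMatch{\ell'}{n'}$ via $p'\circ p$. Given $\tau\in\symGr{n'}$, let
$\pi\in\symGr{n}$ send $v$ to $\tau(v)$ and $\bar v$ to $\overline{\tau(v)}$ for
$v\in S$ and fix all other nodes. Then $\pi.P'=P'$, hence $\varkappa_\pi(Q')=Q'$,
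and $p'(p(\varkappa_\pi(y)))=\tau.p'(p(y))$ for $y\in Q'$. So~$Q'$ is symmetric.
By Theorem~\ref{thm:lb} it has more than $\binom{n'}{\lfloor(\ell'-1)/2\rfloor}$
facets, where $n'\ge\lfloor(n-3)/2\rfloor$ and
$\lfloor(\ell'-1)/2\rfloor=\lfloor(\ell-4)/8\rfloor$.
\end{proof}

For the upper bound we merge the dynamic programming digraphs of~\cite{KPT12},
which go back to~\cite{HK62,AYZ95}, into one network.

\begin{theorem}\label{thm:ubcycl}
For $3\le\ell\le n$, the polytope $\PCycl{\ell}{n}$ has an extended formulation of
size $2^{O(\ell)}n^3\log n$ with coefficients in $\{0,\pm1\}$.
\end{theorem}

\begin{proof}
Take the colorings from Lemma~\ref{lem:hash} with $r=\ell$. The network has one
sink and the vertices $(i,u,v,A)$ with $i\in[q]$, $u,v\in[n]$, and
$\phi_i(u),\phi_i(v)\in A\subseteq[\ell]$. Its sources are the vertices
$(i,u,u,\{\phi_i(u)\})$. For each node~$w$ with $\phi_i(w)\notin A$, an arc
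labeled $\{v,w\}$ leads from $(i,u,v,A)$ to $(i,u,w,A\cup\{\phi_i(w)\})$. For
$v\ne u$, an arc labeled $\{v,u\}$ leads from $(i,u,v,[\ell])$ to the sink. The
label sets of the source-sink paths are exactly the cycles of length~$\ell$, and
there are at most $q\,2^\ell n^3$ arcs. Now apply Lemma~\ref{lem:flow}.
\end{proof}

\begin{corollary}\label{cor:cycl}
The polytope $\PCycl{\ell}{n}$ has a compact extended formulation if
$\ell=O(\log n)$, and it has no symmetric compact one if
$\Omega(\log n)\le\ell\le n$.
\end{corollary}

\section{Conclusions}
\label{sec:concl}

The separation between symmetric and general extensions found in~\cite{KPT12} can
be proved from linear programming duality and elementary counting, with one
commutator as the only piece of group theory beyond orbits and stabilizers. The
argument does not reprove the full theorem on subgroups of small index.
Lemma~\ref{lem:few} concerns only stabilizers of functions of node sets, and by
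moving to the dual side we have arranged that no other groups arise. We have kept
to symmetry under all node permutations, as in~\cite{KPT12}. For the variant in
which only even permutations are required to lift, we refer to~\cite{BP12}.

Lemma~\ref{lem:mult} uses nothing about matchings except that the odd set
inequalities are tight and are permuted along with the sets that index them. The
same approach is therefore available for other families of inequalities indexed
by node sets, even when the vertices of the polytope have complicated orbits.

\end{document}
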